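# Percolation on tree-like networks with correlations of arbitrary range

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study percolation on locally tree-like networks whose degrees may be correlated in any way and over any distance. We prove that the density of cycles in the percolating phase equals, up to universal factors, the least cubic cost of a targeted attack that stops percolation. This gives necessary and sufficient conditions for correlations to leave the critical exponent of the backbone unchanged, at zero and nonzero thresholds alike. We also prove that the order parameter grows at most linearly above a nonzero threshold. It grows linearly exactly when the non-backtracking operator has a critical eigenvector with a finite cubic moment. No spectral gap or decay of correlations is assumed.

## I. Introduction

Degree correlations in real networks extend beyond nearest neighbors [1]. The theory of critical singularities, however, deals mostly with networks that are uncorrelated or correlated only across an edge. Let $p$ be the occupation probability, $p_c$ the threshold and $\tau=p/p_c-1$. In an uncorrelated network with degree distribution $P(q)\propto q^{-\gamma}$, the order parameter grows as $\tau$ for $\gamma>4$, as $\tau^{1/(\gamma-3)}$ for $3<\gamma<4$, and as $p^{1/(3-\gamma)}$ for $2<\gamma<3$ [2].

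For nearest-neighbor correlations the threshold is set by the largest eigenvalue $\lambda_1$ of a branching matrix [3,4]. Goltsev, Dorogovtsev and Mendes [5] expanded the percolation equations in the eigenvectors of this matrix. They argued that the uncorrelated exponents persist if and only if:

- (I) $\lambda_1$ is finite exactly when the second moment of $P(q)$ is finite;
- (II) the second eigenvalue is finite;
- (III) the entries of the leading eigenvector have a finite nonzero limit.

These are the conditions quoted in the later review [6]. Reference [5] left long-range correlations as an open problem.

Other work treats particular ensembles, including maximally disassortative networks [7] and networks with correlations beyond the first shell [1,8]. A linear onset has been proved for inhomogeneous random graphs with uniformly square-integrable kernels [9], for Galton–Watson trees with $3+\epsilon$ moments (on almost every tree) [10], and for level sets of the Gaussian free field on regular trees [11]. On a fixed finite graph, the message-passing solution is proportional near its threshold to the leading non-backtracking eigenvector [12,13]. That expansion does not control the infinite-size limit, in which anomalous exponents appear. We know of no earlier criterion for general correlations.

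Here we obtain such criteria for locally tree-like ensembles with arbitrary correlations; see Table I. They involve the local order parameter $y$ and its backbone average $\eta$. In an uncorrelated network $\eta$ is the usual order parameter.

**Table I.** $I(p)$ is the least cost of an attack that stops percolation, Eq. (11). The first column gives the behavior of an uncorrelated network. The last column applies to correlations of any range.

| Behavior | Uncorrelated case | Necessary and sufficient condition |
|---|---|---|
| $\eta\asymp\tau$ | $\gamma>4$ | $I\asymp\tau^3$; equivalently, a critical mode exists |
| $\eta\asymp\tau^{1/(\gamma-3)}$ | $3<\gamma<4$ | $I\asymp\tau^{(\gamma-1)/(\gamma-3)}$ |
| $\eta\asymp p^{1/(3-\gamma)}$ | $2<\gamma<3$ | $I\asymp p^{(\gamma-1)/(3-\gamma)}$ |

The proofs use Lyons's second-moment and electrical methods for trees [14] and stationary walks defined by flows [15]. The comparison of a non-backtracking walk with the growth rate resembles that of Ref. [16]. Attacks with other costs were studied in Refs. [17,18].

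Section II defines the ensembles, and Sec. III proves a universal bound on the order parameter. Section IV establishes the attack formula, and Sec. V the criterion for a linear onset. Section VI expresses both through the branching matrix when correlations are between nearest neighbors. Section VII gives examples in which (I)–(III) predict the wrong exponent. Two technical proofs are in the Appendices.

## II. Correlations of arbitrary range

As in Ref. [5], we work in the infinite-size limit. Seen from a uniformly chosen vertex $o$, a locally tree-like network becomes a random rooted tree $(T,o)$. The tree may carry marks, such as hidden variables. Every such limit is *unimodular* [19], meaning that it satisfies the mass transport identity

$$
\mathbb E\sum_v F(T,o,v)=\mathbb E\sum_v F(T,v,o)\qquad\text{for all }F\ge0. \tag{1}
$$

Let $q$ be the degree of $o$ and $z_1=\mathbb Eq>0$. We assume only Eq. (1) and $\mathbb E[q\ln q]<\infty$. The latter holds for every $\gamma>2$.

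A function of a vertex or an edge always means a measurable function of the marked tree seen from there. We use three standard facts [19]. A property that holds almost surely at the root holds almost surely everywhere. Conditioning on a root-independent event preserves Eq. (1), and so do weak limits. We call the ensemble *ergodic* if root-independent events have probability 0 or 1 given that $T$ is infinite.

For a function $f$ of directed edges, put $\bar f(u,v)=f(v,u)$ and

$$
\langle f\rangle=\frac1{z_1}\mathbb E\sum_{x\sim o}f(o,x),\qquad
(\mathcal Bf)(u,v)=\sum_{x\sim v,\ x\ne u}f(v,x). \tag{2}
$$

By Eq. (1), $\langle\bar f\rangle=\langle f\rangle$. The operator $\mathcal B$ is the non-backtracking operator, and the edges in its sum are the *successors* of $(u,v)$. The symbols $\asymp$ and $\lesssim$ hide positive constants that do not depend on $p$ near $p_c$.

## III. Tree equations and a bound at the threshold

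Retain each vertex independently with probability $p<1$. Given $T$, let $y(u,v)$ be the probability that an infinite retained path starts at $v$ and avoids $u$. At a vertex $v$, write $y_x=y(v,x)$ for its neighbors $x$. Then

$$
y(x,v)=p\,\theta_x,\qquad \theta_x=1-\prod_{x'\ne x}(1-y_{x'}). \tag{3}
$$

The threshold is $p_c=\inf\{p:\langle y\rangle>0\}$, and we assume $p_c<1$. Define

$$
\eta(p)=\langle y\bar y\rangle^{1/2}.
$$

Thus $\eta^2$ is the fraction of edges in the *backbone*, the union of all doubly infinite retained paths. In an uncorrelated network the two sides of an edge are independent, so $\eta=\langle y\rangle$.

**Theorem 1.** *For $p_c\le p<1$,*

$$
\eta^3\le\langle(y\bar y)^{3/2}\rangle\le\langle y^2\bar y\rangle\le\frac{2(p-p_c)}{1-p}\,\eta^2. \tag{4}
$$

*In particular, $\eta\le2(p-p_c)/(1-p)$, and $y\to0$ almost surely as $p\downarrow p_c$.*

Regular trees attain the bound asymptotically, so the constant 2 is optimal.

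We start with two observations about configurations directed toward a single end of the tree.

**Lemma 1.** *(a) Let $y$ take values in $[0,1]$ and solve Eq. (3), with $p$ possibly replaced by numbers $0<p_v\le p$. If $\langle y\bar y\rangle=0$, then $y=0$.*

*(b) Let $\mathcal E$ be a set of directed edges, defined independently of the root, that contains an edge exactly when it contains one of its successors. Almost surely, if $\mathcal E$ is nonempty and contains no edge together with its reverse, then $T$ has at most two ends.*

*Proof.* (a) If $y_x,y_{x'}>0$ at some vertex $v$, both directions of the edge $(v,x)$ are positive. So an edge $e$ with $y(e)>0$ has exactly one positive successor $e'$, and $y(e)\le p\,y(e')$. Iteration gives $y(e)=0$.

(b) The set $\mathcal E$ contains a ray, and hence all edges pointing toward the end of that ray. It contains no other edges. Each edge thus has one direction in $\mathcal E$, and each vertex has one outgoing edge in $\mathcal E$. By Eq. (1) the mean degree on this event is 2. Equation (A1) at $p=1$ then shows that no vertex has three infinite branches. ∎

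Next we define a walk on directed edges. For distinct neighbors $x,x'$ of a vertex, let $X$ count the other neighbors that lead to infinity, and put

$$
w_{xx'}=\mathbb E\Big[\frac1{1+X}\,\Big|\,T\Big]=\int_0^1\prod_{x''\ne x,x'}(1-sy_{x''})\,ds,\qquad
\sigma_{xx'}=\mathbb P(X\ge1\mid T).
$$

These definitions give

$$
\theta_x=\sum_{x'\ne x}w_{xx'}y_{x'},\qquad
\theta_x=y_{x'}+(1-y_{x'})\sigma_{xx'},\qquad
1-w\ge\sigma/2. \tag{5}
$$

The walk moves from $e=(x,v)$ to $e'=(v,x')$ with probability

$$
K(e,e')=p\,w_{xx'}\,y(e')/y(e). \tag{6}
$$

Suppose $\eta>0$, and choose the tree and the first edge $e_0$ with weight $y\bar y/\eta^2$. The pair $(e_0,e_1)$ then has weight proportional to $p\,y_xy_{x'}w_{xx'}$. Summing over $x$ gives $y(e_1)\bar y(e_1)$, so the tree seen from the walker is a stationary Markov chain. The same holds when $p$ depends on the vertex. For constant $p$, averages over one step are

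$$
\mathbb E_KF=\frac{\mathbb EW(F)}{\mathbb EW(1)},\qquad
W(F)=\sum_{x\ne x'}y_xy_{x'}w_{xx'}F_{xx'}, \tag{7}
$$

where the sum runs over ordered pairs of neighbors of the root.

Stationarity gives $\mathbb E_Ky(e_0)=\mathbb E_Ky(e_1)$. By the second identity in Eq. (5),

$$
(1-p)\,\mathbb E_Ky=p\,\mathbb E_K[(1-y(e_1))\sigma]\le p\,\mathbb E_K\sigma. \tag{8}
$$

An *attack* is a function $0\le\delta(v)<1$ that lowers the retention probability of $v$ to $p(1-\delta(v))$. It is *lethal* if almost surely no infinite cluster remains.

**Lemma 2.** *If $\eta>0$ and $\delta$ is lethal with $\mathbb E[1/(1-\delta(o))]<\infty$, then*

$$
\mathbb E_K\frac{w}{1-\delta}\ge1, \tag{9}
$$

*where $\delta$ is evaluated at the vertex between $e_0$ and $e_1$.*

The proof is in Appendix B.

*Proof of Theorem 1.* We may assume $\eta>0$. A constant attack with $p(1-\delta)<p_c$ is lethal. Lemma 2 therefore gives $\mathbb E_Kw\ge p_c/p$, a bound that is trivial when $p_c=0$. By Eqs. (5) and (8),

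$$
\frac{\langle y^2\bar y\rangle}{\eta^2}=\mathbb E_Ky\le\frac{2p}{1-p}\,\mathbb E_K(1-w)\le\frac{2(p-p_c)}{1-p}. \tag{10}
$$

The other inequalities in Eq. (4) follow from Jensen's inequality and $2(y\bar y)^{3/2}\le y^2\bar y+y\bar y^2$. If $p_c>0$, the decreasing limit of $y$ as $p\downarrow p_c$ solves Eq. (3) at $p_c$ and has $\langle y\bar y\rangle=0$. It vanishes by Lemma 1(a). If $p_c=0$, use $y\le p$. ∎

We will twice need another consequence of stationarity.

**Lemma 3.** *For a stationary chain, let $0\le\chi<\infty$ be a function of the state and $0<w\le1$ a function of the step. If $\mathbb E[\chi(e_1)/w\mid e_0]\le\chi(e_0)$, then $\chi(e_1)/w=\chi(e_1)=\chi(e_0)$ almost surely.*

*Proof.* With $\psi(t)=t/(1+t)$,

$$
\mathbb E\psi(\chi(e_1))\le\mathbb E\psi(\chi(e_1)/w)\le\mathbb E\psi(\mathbb E[\chi(e_1)/w\mid e_0])\le\mathbb E\psi(\chi(e_0)).
$$

The two ends are equal, and $\psi$ is strictly increasing and strictly concave. ∎

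## IV. Critical behavior and the cost of an attack

Define

$$
I(p)=\inf\Big\{\mathbb E\,\frac{\delta(o)^3}{1-\delta(o)}:\ \delta\text{ is lethal at }p\Big\}. \tag{11}
$$

Computing $I$ requires only deciding whether damaged networks percolate. In Sec. VI this becomes a condition on one eigenvalue.

Let $D$ be the number of neighbors of $o$ that lead to infinity, and put $C(p)=\frac12\mathbb E(D-2)_+$. Then $pC$ is the density of backbone edges minus the density of backbone vertices. It is the infinite-size counterpart of the density of independent cycles.

**Theorem 2.** *For every ensemble and every $0<p<1$,*

$$
\frac{1-p}{12}\,I(p)\le C(p)\le\frac{2^{16}}{(1-p)^3}\,I(p), \tag{12}
$$

*and*

$$
C(p)=\frac{z_1}2\int_0^p\frac{\eta(t)^2}{t^2}\,dt. \tag{13}
$$

*If $p_c>0$, then $\eta\asymp\tau^\beta$ if and only if $I\asymp\tau^{2\beta+1}$. If $p_c=0$, then $\eta\asymp p^\beta$ if and only if $I\asymp p^{2\beta-1}$.*

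*Proof.* Equation (13) is proved in Appendix A. Since $\eta/p$ is nondecreasing, it implies, near $p_c$,

$$
C(p)\le\frac{z_1(p-p_c)}{2p^2}\,\eta(p)^2\le C(2p-p_c). \tag{14}
$$

The two equivalences follow from Eqs. (12)–(14). It remains to prove Eq. (12). If $\eta=0$, then $C=I=0$ by Lemma 1(a), so assume $\eta>0$.

*An intermediate quantity.* Put $G=\sum_xy_x\theta_x^2=W(\theta_x)$ and $\mathcal G=\mathbb EG\le z_1$. We claim that

$$
2C\le\mathbb EW(\sigma)\le\mathcal G\le\frac{\mathbb EW(\sigma)}{1-p}\le\frac{12\,C}{1-p}. \tag{15}
$$

The two middle inequalities follow from $\theta_x\ge\sigma_{xx'}$ and Eq. (8). For the outer ones, counting ordered pairs of infinite branches gives

$$
\mathbb E[D\,1_{D\ge3}\mid T]=\sum_{x\ne x'}y_xy_{x'}(w_{xx'}-1+\sigma_{xx'}).
$$

Moreover, $w\sigma/2\le w-1+\sigma\le w\sigma$. The right inequality says $(1-w)(1-\sigma)\ge0$. The left one follows from

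$$
w\ge\int_0^1(1-\sigma)^s\,ds\ge\sqrt{1-\sigma}\ge\frac{2(1-\sigma)}{2-\sigma}.
$$

Since $(D-2)_+\le D1_{D\ge3}\le3(D-2)_+$, the claim follows.

*A cheap lethal attack.* At each vertex put

$$
V_0=\sum_xy_x-\max_xy_x,\qquad \delta=\frac{V_0}{1+V_0}.
$$

If numbers $t_i\in[0,1]$ have maximum $a$ and sum $a+b$, then

$$
1-\prod_i(1-t_i)\ge1-(1-a)e^{-b}\ge\frac{a+b}{1+b}. \tag{16}
$$

Apply this to the numbers $y_{x'}$ with $x'\ne x$, for which $b\le V_0$. We obtain

$$
\theta_x\ge(1-\delta)\sum_{x'\ne x}y_{x'}\ge\delta,\qquad
G\ge V_0\delta^2=\frac{V_0^3}{(1+V_0)^2}=\frac{\delta^3}{1-\delta}. \tag{17}
$$

So this attack costs at most $\mathcal G$.

Suppose it is not lethal, and mark quantities after the attack with a star. By Lemma 1(a) the stationary walk $K^*$ exists. For $\chi=y/y^*\ge1$, the first inequality in Eq. (17) gives

$$
\chi(e)\ge\sum_{e'}K^*(e,e')\,\chi(e')/w^*.
$$

Lemma 3 gives $w^*=1$, and hence $\sigma^*=0$, along the walk. Then $y^*(e_0)\le p\,y^*(e_1)$, which contradicts stationarity. Therefore $I\le\mathcal G$, and Eq. (15) gives the left inequality of Eq. (12).

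*A lower bound on every lethal attack.* We first show that

$$
W(w)\le\min\{3,\ 8G^{2/3}\}. \tag{18}
$$

Let $Y=\sum_xy_x$. We have $W(1)\le Y$ and $w\le1$. For $Y>2$ we also have $w\le1/(Y-2)$. These give $W(w)\le3$.

If $V_0\ge1$, Eq. (17) gives $G\ge1/4$, so $3\le8G^{2/3}$. If $V_0<1$, it gives $V_0^3\le4G$. Let $x_1$ maximize $y_x$. Every pair of neighbors contains one other than $x_1$, so the Cauchy–Schwarz inequality gives

$$
W(w)\le W(1)\le2\sum_{x\ne x_1}y_x\theta_x\le2(V_0G)^{1/2}\le3G^{2/3}.
$$

This proves Eq. (18).

Now take any lethal attack of finite cost $J$, and put $V=\delta/(1-\delta)$. Lemma 2 reads $\mathbb EW(1-w)\le\mathbb E[VW(w)]$. By Eqs. (5) and (15), the left side is at least $(1-p)\mathcal G/2$. The local cost $V^3/(1+V)^2$ is at least $V^3/4$ for $V\le1$ and at least $V/4$ for $V>1$. Equation (18) and Hölder's inequality therefore give

$$
\tfrac12(1-p)\,\mathcal G\le8(4J)^{1/3}\mathcal G^{2/3}+12J.
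$$

One of the two terms on the right is at least half of the left side. In either case $\mathcal G\le2^{17}J/(1-p)^3$. Since $C\le\mathcal G/2$, the proof is complete. ∎

## V. Criterion for mean-field behavior

Let $p_c>0$ and $\kappa=2p_c/(1-p_c)$. A *critical mode* is a finite function $h\ge0$ of directed edges such that

$$
h=p_c\,\mathcal Bh,\qquad 0<\langle h^2\bar h\rangle<\infty. \tag{19}
$$

**Theorem 3.** *As $\tau\downarrow0$, the ratio $y/\tau$ converges in probability to a finite limit $h_*$, and $\eta^2/\tau^2\to\langle h_*\bar h_*\rangle$. If there is no critical mode, then $h_*=0$. If there is one, then $h_*$ is itself a critical mode. In an ergodic ensemble every critical mode $h$ satisfies*

$$
h_*=\kappa\,\frac{\langle h\bar h\rangle}{\langle h^2\bar h\rangle}\,h. \tag{20}
$$

The amplitude (20) has the form found for finite graphs by Kühn and Rogers [12]. Theorem 3 identifies exactly when it holds in an infinite network.

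*Proof.* Define $h_*=\liminf_{\tau\downarrow0}y/\tau$.

*Step 1: a critical mode gives a lower bound.* Given a critical mode $h$, let $Q(e,e')=p_ch(e')/h(e)$ for successors $e'$ of $e$. As in Sec. III, this walk is stationary with the weight $h\bar h$, and $\langle h\bar h\rangle\le\langle h^2\bar h\rangle^{2/3}$ is finite.

We use the pointwise ergodic theorem for Markov operators [20]. For integrable $f$, the Cesàro averages of $Q^kf$, and hence the Abel averages, converge almost surely to the conditional mean of $f$ given the invariant sets. Let $\ell$ be this limit for $f=h$, so that $\langle\ell h\bar h\rangle=\langle h^2\bar h\rangle$. We show that

$$
h_*\ge\kappa h/\ell\qquad\text{on }\{h\bar h>0\}. \tag{21}
$$

Put $r=-\ln(1-y)$ and $R=\mathcal Br$. Equation (3) becomes $r=-\ln[1-p(1-e^{-R})]$. For small $R$,

$$
\frac1r=\frac1{pR}+\frac{1-p}{2p}+O(R),
$$

and $1/r$ is bounded when $R$ is bounded away from zero. Thus, uniformly for $p$ slightly above $p_c$,

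$$
\frac1r\le\frac1{pR}+\rho(R),\qquad \rho(R)=\frac1\kappa+c\min(R,1), \tag{22}
$$

with a constant $c$.

Iterate Eq. (3) starting from $y=1$. The iterates decrease to $y$ and are positive wherever $h>0$. Denote the corresponding quantities by $r_n$ and $R_n$, and put $\varphi_n=h/r_n$, so that $\varphi_0=0$. Jensen's inequality gives

$$
R_n\ge\frac h{p_c}\,Q(1/\varphi_n)\ge\frac{h}{p_c\,Q\varphi_n}.
$$

Hence $\varphi_{n+1}\le(1+\tau)^{-1}Q\varphi_n+h\rho(R_n)$. Iterating and using dominated convergence, we get

$$
\frac hr\le\sum_{k\ge0}(1+\tau)^{-k}Q^k[h\rho(R)].
$$

For $\tau<\tau_0$, bound $R$ by its value at $\tau_0$. Multiply by $\tau$ and apply the ergodic theorem. Then let $\tau_0\downarrow0$, so that $R\to0$ by Theorem 1. This gives $\limsup\tau h/r\le\ell/\kappa$. Since $y/r\to1$, Eq. (21) follows.

*Step 2: identification of the limit.* Take $\tau_j\downarrow0$ and regard $y/\tau_j$ as additional marks in the compact space $[0,\infty]$. Along a subsequence the marked trees converge in law to a unimodular pair $(T,g)$. At this stage $g$ may contain randomness beyond $T$.

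The law of $T$ does not depend on $j$, so any countable family of functions of $T$ can be carried along as marks. It follows that $g\ge h_*$. It also follows that $g=0$ on trees with at most two ends, because $y=0$ there.

Equation (3) gives $g=p_c\mathcal Bg$ in $[0,\infty]$. Indeed, if $g$ is finite on all successors of $e$, the nonlinear terms vanish in the limit. Otherwise $g(e)=\infty$, because $y(e)\ge p\,y(e')$ for every successor $e'$.

By Eq. (4) and Fatou's lemma, $\langle g\bar g\rangle\le\kappa^2$, with the convention $0\cdot\infty=0$. Lemma 1(b) applied to $\{g=\infty\}$ now shows that $g$ is finite. Applied to $\{g>0\}$, it shows that every tree with $g\not\equiv0$ has an edge with $g\bar g>0$.

By Eq. (4), $y\bar y/\tau^2$ is bounded in $L^{3/2}$ and so is uniformly integrable. Passing to the limit gives

$$
\eta^2/\tau_j^2\to\langle g\bar g\rangle,\qquad \langle g^2\bar g\rangle\le\kappa\langle g\bar g\rangle. \tag{23}
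$$

If $\langle g\bar g\rangle=0$, then $g=h_*=0$. Otherwise $g$ is a critical mode of the enlarged ensemble. Extra marks do not change $y$, so Step 1 gives

$$
g\ge h_*\ge\kappa g/\ell\qquad\text{on }\{g\bar g>0\}.
$$

Thus $\ell\ge\kappa$. On the other hand, Eq. (23) says $\langle\ell g\bar g\rangle\le\kappa\langle g\bar g\rangle$. Hence $\ell=\kappa$, and $g=h_*$ on $\{g\bar g>0\}$.

Equality is also clear where $g=0$. From any remaining edge, follow positive successors for as long as they are unique. This process ends, since otherwise the tree would have no edge with $g\bar g>0$. At its last edge, all positive successors have $g\bar g>0$. Since $y\to0$, Eq. (3) implies $h_*\ge p_c\mathcal Bh_*$. Backward induction gives $h_*\ge g$ along the path.

So $g=h_*$ for every subsequential limit, which proves both convergence statements. The limit is either zero or a critical mode with

$$
\langle h_*^2\bar h_*\rangle=\kappa\langle h_*\bar h_*\rangle. \tag{24}
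$$

By Eq. (21), it is nonzero whenever a critical mode exists.

*Step 3: uniqueness.* Let $h$ be a critical mode. The edges with $h\bar h>0$ form a subtree $H$ without leaves. Apply Lemma 3 to the walk $Q$, with $\chi=h_*/h$ and $w=1$. It shows that $\chi$ agrees on consecutive edges of $H$. Hence $Q\chi=\chi$, which forces $h_*$, like $h$, to vanish on edges leaving $H$.

The subtree $H$ cannot be a line, since $h$ would then grow exponentially along a stationary walk. So, when nonempty, it has a vertex $v$ of degree at least 3. The function $\chi$ takes a single value on all directed edges of $H$ at $v$. Every other directed edge of $H$ points toward or away from $v$, so $\chi$ is constant on $H$. The eigenvalue equation extends $h_*=\chi h$ to the whole tree.

In an ergodic ensemble $H$ is nonempty on almost every infinite tree, and $\chi$ is deterministic. Equation (24) fixes its value. ∎

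## VI. Networks with nearest-neighbor correlations

Consider the ensembles of Ref. [5]. The further neighbors of a vertex of degree $q$ have independent degrees with law $P(q'|q)$. The branching matrix is $B_{qq'}=(q'-1)P(q'|q)$, and we take it to be irreducible on the degrees $q\ge2$. It is symmetric for the scalar product $(\cdot,\cdot)$ with weights $\omega_q=q(q-1)P(q)/z_1$. The mean $y_q$ of $y(o,x)$, given that $o$ has degree $q$, satisfies

$$
y_q=p\sum_{q'}B_{qq'}a_{q'},\qquad a_q=\frac{1-(1-y_q)^{q-1}}{q-1},\qquad \eta^2=p\,(a,y). \tag{25}
$$

For a degree-dependent attack, let $\lambda_1[\delta]$ be the norm of the matrix $B_{qq'}(1-\delta_{q'})$ with weights $\omega_q(1-\delta_q)$. Equivalently, it is the supremum of the largest eigenvalues of its finite truncations. For $\lambda_1=\lambda_1[0]$ one has $p_c=1/\lambda_1$ [3–5].

**Proposition 4.** *For $p>p_c$, Theorem 2 also holds with $I$ replaced by*

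$$
I_0(p)=\inf\Big\{\sum_qP(q)\frac{\delta_q^3}{1-\delta_q}:\ p\,\lambda_1[\delta]\le1\Big\}. \tag{26}
$$

*Proof.* Suppose $p\lambda_1[\delta]\le1$, and write Eq. (25) for the damaged network. In the damaged scalar product, $(a^*,y^*)\le(a^*,a^*)<\infty$. Since $a^*\le y^*$, this forces $a^*=y^*$. Hence $y_q^*=0$ for $q\ge3$, and then $y_2^*\le py_2^*$. The attack is lethal, so $I\le I_0$.

Conversely, take $V_q=(q-2)_+y_q$ and $\delta_q=V_q/(1+V_q)$. By Eq. (16),

$$
y_q\ge p\sum_{q'}B_{qq'}(1-\delta_{q'})y_{q'}.
$$

Since $y_q>0$, the Perron–Frobenius bound on each truncation gives $p\lambda_1[\delta]\le1$. Independence of the branches and Jensen's inequality give

$$
\mathbb E[G\mid q]\ge qy_q[(q-1)a_q]^2\ge V_q\delta_q^2.
$$

Thus $I_0\le\mathcal G$, and Eq. (15) applies. ∎

**Corollary 5.** *Let $1<\lambda_1<\infty$.*

*(a) One has $y_q\asymp\tau$ for each $q\ge2$ if and only if $B\Phi=\lambda_1\Phi$ has a positive solution with $\sum_qP(q)(q\Phi_q)^3<\infty$. Otherwise $y_q=o(\tau)$.*

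*(b) Suppose $\lambda_1$ has a normalized eigenvector $\Phi$ and the rest of the spectrum lies below some $\lambda_2<\lambda_1$. Then $y_q/\eta\to\Phi_q/\sqrt{p_c}$. If, in addition, $\sum_{q:\,q\Phi_q>t}P(q)\asymp t^{1-\gamma'}$ for large $t$, with $3<\gamma'<4$, then $\eta\asymp\tau^{1/(\gamma'-3)}$.*

*Proof.* For a normalized eigenvector put $\mu_q=\omega_q\Phi_q^2\asymp P(q)(q\Phi_q)^2$. Using $\Phi$ as a trial vector gives

$$
\lambda_1[\delta]\ge((1-\delta)\Phi,\,B(1-\delta)\Phi)\ge\lambda_1\Big(1-2\sum_q\mu_q\delta_q\Big).
$$

So every attack allowed in Eq. (26) satisfies

$$
\sum_q\mu_q\delta_q\gtrsim\tau. \tag{27}
$$

(a) If the cubic moment is finite, $\Phi$ can be normalized, and Hölder's inequality in Eq. (27) gives $I_0\gtrsim\tau^3$. Then $\eta\gtrsim\tau$, so $h_*\ne0$.

Conversely, suppose $h_*\ne0$ and put $\Phi_q=\mathbb E[h_*(o,x)\mid q]$. This solves the eigenvalue equation. Independence of the branches gives

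$$
\sum_qq(q-1)(q-2)P(q)\Phi_q^3\le z_1p_c^{-2}\langle h_*\bar h_*^2\rangle<\infty.
$$

By irreducibility, all $\Phi_q$ are positive and finite. Fatou's lemma gives $y_q\gtrsim\tau$ in this case. In all cases Eq. (25) gives $y_q\lesssim\eta$, and Theorem 3 completes the proof of (a).

(b) We may take $\lambda_2\ge0$. Equation (25) gives

$$
(a,a)\le p(a,Ba)\le p\lambda_2(a,a)+p(\lambda_1-\lambda_2)(a,\Phi)^2.
$$

Therefore $a/\|a\|\to\Phi$, $y/\|a\|\to\Phi$ and $\eta^2/\|a\|^2\to p_c$. The same bound on the quadratic form of $B$ gives

$$
\lambda_1[\delta]\le\lambda_1-(\lambda_1-\lambda_2)\sum_q\mu_q\delta_q.
$$

Let $t=c\tau^{-1/(\gamma'-3)}$. For small $c$, the attack equal to $1/2$ on $\{q\Phi_q>t\}$ and zero elsewhere is allowed. Its cost is of order $t^{1-\gamma'}$. For large $c$, these degrees supply less than half of the lower bound (27). Hölder's inequality on the other degrees then gives $\tau\lesssim t^{2(4-\gamma')/3}I_0^{1/3}$. Hence $I_0\asymp\tau^{(\gamma'-1)/(\gamma'-3)}$, and Proposition 4 applies. ∎

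If $\Phi_q$ has a finite nonzero limit, then $\gamma'=\gamma$. For $\Phi_q\propto q^{-\alpha}$, part (b) gives the exponent $(1-\alpha)/(\gamma-3+2\alpha)$ found in Ref. [5] for a disassortative model.

## VII. Networks with anomalous critical behavior

Both examples use the stochastic matrix

$$
M_{kk'}=(1-\epsilon_k)1_{k=k'}+\epsilon_k\frac{m_{k'}\epsilon_{k'}}{\sum_jm_j\epsilon_j}, \tag{28}
$$

which is reversible for the probability distribution $m$. We also use the standard fact that a branching process with mean at least $1+c\tau$ and bounded second moment survives with probability $\gtrsim\tau$.

**Bounded degrees and long-range correlations.** Give the vertices hidden types $k\ge1$, with $\epsilon_k=1/(k+1)$ and all $m_k>0$. The end of a random edge has type $k$ with probability $m_k$. It then has degree 3 with probability $\epsilon_k$, and degree 4 otherwise. The types of its further neighbors are drawn independently from $M_{k\cdot}$. This is the local limit of a multitype configuration model, and $p_c\ge1/3$.

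Write $p=(1+\tau)/3$ and $\Pi(t)=\sum_{\epsilon_k\le t}m_k$. If $\epsilon_k\le\tau/4$, the retained vertices of type $k$ form a branching process with mean at least $p(3-\epsilon_k)(1-\epsilon_k)\ge1+\tau/3$. Thus $p_c=1/3$ and $\eta^2\gtrsim\tau^2\Pi(\tau/4)$.

Now apply $\delta=2\tau$ to the types with $\epsilon_k\le3\tau$. Every type then has $p(1-\delta)(3-\epsilon_k)\le1-\tau^2$, so the attack is lethal. It costs $O(\tau^3\Pi(3\tau))$. Equations (12) and (14) give

$$
\tau^2\,\Pi(\tau/4)\lesssim\eta^2\lesssim\tau^2\,\Pi(6\tau). \tag{29}
$$

For $m_k\propto k^{-1-s}$ with $s>0$, we obtain $\eta\asymp\tau^{1+s/2}$. For $m_k\propto e^{-k}$, we obtain an essential singularity, $-\ln\eta\asymp1/\tau$. Every exponent above the bound of Theorem 1 therefore occurs with degrees 3 and 4 alone. The nearest-neighbor statistics give a positive $2\times2$ branching matrix, which would predict a linear onset in all these cases.

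**Nearest-neighbor correlations without a gap.** Let $P(q)\propto q^{-\gamma}$ for $q\ge3$, with $3<\gamma<7/2$. In Eq. (28) take $m_q\propto\omega_q$ and $\epsilon_q=e^{-q}$. Put $P(q'|q)=2M_{qq'}/(q'-1)$ for $q,q'\ge3$, and attach all remaining edge ends to leaves. Reversibility of $M$ makes the joint degree distribution symmetric.

Here $B=2M$. Its spectrum is bounded, $\lambda_1=2$, and the leading eigenvector is constant. Conditions (I)–(III) hold.

Let $q'$ be the least degree with $\epsilon_{q'}\le\tau/4$. The retained vertices of this degree form a branching process with mean at least $1+\tau/2$, so $(q'-1)a_{q'}\gtrsim\tau$. For fixed $q\ge3$ we have $B_{qq'}\asymp\tau\,q'^{\,2-\gamma}$. Equation (25) gives

$$
y_q\gtrsim\frac{\tau^2}{\ln^{\gamma-1}(1/\tau)}\gg\tau^{1/(\gamma-3)}.
$$

So (I)–(III) are not sufficient even for nearest-neighbor correlations. In Corollary 5(b), the gap cannot be replaced by finiteness of $\lambda_2$.

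## VIII. Conclusions

On a locally tree-like network, the critical singularity of the backbone is determined by the cheapest lethal attack, whatever the strength and range of the correlations. Correlations leave its exponent unchanged exactly when they leave the order of $I(p)$ unchanged. At a nonzero threshold the local order parameter is either asymptotically linear or $o(\tau)$, and the existence of a critical mode decides between the two. For nearest-neighbor correlations, Eq. (26) and Corollary 5 replace the conditions of Ref. [5].

Three limits of these results should be stated. First, outside the mean-field class Theorem 2 determines the exponent of $\eta$; we have identified it with that of $y_q$ only under a spectral gap. Second, the size $S$ of the giant component also counts dangling trees. Theorem 3 gives $\liminf S/\tau\ge p_cz_1\langle h_*\rangle$, with convergence to this value when $y/\tau$ is uniformly integrable, but no general formula for $S$. Third, we have not treated clustering. Some further hypothesis is needed there, since unimodular graphs with cycles can percolate at the threshold itself [21].

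## Appendix A: Density of cycles

On a tree, bond percolation has the same $y$ and the same law of $D$ as site percolation, so we use it here. Let $\mathcal K$ be the open cluster of $o$ and $d$ the open degree of $o$.

Let each vertex with $D=1$ send unit mass to the neighbor in its infinite branch. A vertex of an infinite cluster receives $d-D$. Equation (1) gives $\mathbb E[d-D;\,|\mathcal K|=\infty]=\mathbb P(D=1)$, and so

$$
\mathbb E[d-2;\,|\mathcal K|=\infty]=\mathbb E(D-2)_+. \tag{A1}
$$

This also holds at $p=1$. On a finite cluster, $d-2$ sums to $-2$. Therefore

$$
C(p)=\tfrac12z_1p-1+\mathbb E\,|\mathcal K|^{-1}. \tag{A2}
$$

The last term is the number of clusters per vertex, whose derivative is classical on lattices [22]. To compute it here, open each edge at an independent uniform time in $[0,1]$. The inverse cluster size of a vertex decreases from 1 and takes values in $\{1,\frac12,\frac13,\dots\}\cup\{0\}$. Its total decrease is thus the sum of its jumps.

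Let each vertex send each jump to the edge that caused it. An edge receives mass 1 if at least one of the two clusters it joins is finite, and mass 0 otherwise. At time $t$ both clusters are infinite with probability $\eta(t)^2/t^2$. Equation (1) gives

$$
1-\mathbb E\,|\mathcal K|^{-1}=\frac{z_1}2\int_0^p\Big(1-\frac{\eta(t)^2}{t^2}\Big)dt.
$$

Together with Eq. (A2), this proves Eq. (13).

## Appendix B: Proof of Lemma 2

Let $v_n$ be the head of $e_n$, and let $w_n$ be the factor $w$ of the step from $e_n$ to $e_{n+1}$. Put $\xi_n=w_n/(1-\delta(v_n))$, and suppose $\mathbb E_K\xi_0<1$. By Birkhoff's theorem and the inequality of arithmetic and geometric means, $\prod_{k<n}\xi_k$ decays exponentially with positive probability.

Put $U=-\ln(1-\delta)$. Since $W(1)\le q$ and $qU\le q\ln q+e^U$, we have $\mathbb E_KU<\infty$. Hence $U(v_n)/n\to0$ almost surely. For some $L,\epsilon>0$, the event

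$$
A=\Big\{\frac{\prod_{k<n}\xi_k}{1-\delta(v_n)}\le Le^{-\epsilon n}\ \text{ for all }n\ge0\Big\}
$$

therefore has positive probability. Fix $T$ and $e_0$ for which its conditional probability $\nu_0$ is positive.

For a path $\Gamma=(e_0,\dots,e_n)$, let $\nu(\Gamma)$ be the probability that the walk follows $\Gamma$ and $A$ occurs. Let $\pi(\Gamma)=\prod_{k=0}^np(1-\delta(v_k))$ be the probability that $v_0,\dots,v_n$ are retained after the attack. The walk follows $\Gamma$ with probability $p^n(\prod_{k<n}w_k)\,y(e_n)/y(e_0)$. Since $y(e_n)\le p$,

$$
\nu(\Gamma)\le\frac{Le^{-\epsilon n}}{y(e_0)}\,\pi(\Gamma).
$$

Following Lyons [14], let $Z_n$ be the sum of $\nu(\Gamma)/\pi(\Gamma)$ over the retained paths of $n$ steps. Its mean is $\nu_0$. Two paths with longest common initial part $\Gamma_0$ are both retained with probability $\pi(\Gamma)\pi(\Gamma')/\pi(\Gamma_0)$. Hence

$$
\mathbb EZ_n^2\le\sum_{\Gamma_0}\frac{\nu(\Gamma_0)^2}{\pi(\Gamma_0)}\le\frac{L\nu_0}{y(e_0)(1-e^{-\epsilon})}.
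$$

Thus $\mathbb P(Z_n>0)\ge\nu_0^2/\mathbb EZ_n^2$ is bounded away from zero. The tree is locally finite, so an infinite retained path exists with positive probability. This contradicts lethality. ∎

## References

[1] Y. Fujiki and S. Junk, arXiv:2412.02438.

[2] R. Cohen, D. ben-Avraham, and S. Havlin, Phys. Rev. E **66**, 036113 (2002).

[3] M. E. J. Newman, Phys. Rev. Lett. **89**, 208701 (2002).

[4] A. Vázquez and Y. Moreno, Phys. Rev. E **67**, 015101(R) (2003).

[5] A. V. Goltsev, S. N. Dorogovtsev, and J. F. F. Mendes, Phys. Rev. E **78**, 051105 (2008); arXiv:0810.1742.

[6] M. Li *et al.*, Phys. Rep. **907**, 1 (2021); arXiv:2101.11761.

[7] S. Mizutaka and T. Hasegawa, EPL **128**, 46003 (2019).

[8] L. D. Valdez, C. Buono, L. A. Braunstein, and P. A. Macri, arXiv:1109.0560.

[9] B. Bollobás, S. Janson, and O. Riordan, Random Struct. Algorithms **31**, 3 (2007).

[10] M. Michelen, R. Pemantle, and J. Rosenberg, arXiv:1805.03693.

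[11] J. Černý and R. Locher, arXiv:2302.02753.

[12] R. Kühn and T. Rogers, arXiv:1703.06740.

[13] G. Timár, R. A. da Costa, S. N. Dorogovtsev, and J. F. F. Mendes, arXiv:1702.05380.

[14] R. Lyons, Ann. Probab. **18**, 931 (1990); **20**, 2043 (1992).

[15] R. Lyons, R. Pemantle, and Y. Peres, Ergodic Theory Dynam. Systems **15**, 593 (1995).

[16] N. Alon, S. Hoory, and N. Linial, Graphs Combin. **18**, 53 (2002).

[17] A. Annibale, A. C. C. Coolen, and G. Bianconi, arXiv:1005.4283.

[18] F. Morone and H. A. Makse, Nature **524**, 65 (2015).

[19] D. Aldous and R. Lyons, Electron. J. Probab. **12**, 1454 (2007).

[20] U. Krengel, *Ergodic Theorems* (de Gruyter, Berlin, 1985).

[21] O. Angel and T. Hutchcroft, arXiv:1710.03003.

[22] M. Aizenman, H. Kesten, and C. M. Newman, Commun. Math. Phys. **111**, 505 (1987).
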